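\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\prof}{\operatorname{prof}}
\newcommand{\port}{\operatorname{port}}
\newcommand{\Up}{\operatorname{Up}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal B}

\title{An efficient polynomial-time approximation scheme for\\
single-machine scheduling\\ with minor-free precedence constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the problem $1|r_j,\mathrm{prec}|\sum w_jC_j$, jobs with release dates and
precedence constraints are sequenced on one machine so as to minimize their total
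weighted completion time. We obtain a deterministic efficient polynomial-time
approximation scheme (EPTAS) whenever the precedence graph excludes a fixed minor.
To our knowledge, no ratio below $2$ was available for planar precedence graphs,
even without release dates. The scheme also covers interval orders, convex
bipartite orders, and orders of dimension two. Its main ingredient is a separator
theorem: once a small fraction of the vertex mass of a minor-free digraph is
ignored, a constant number of directed paths separate the rest into sets of small
mass. In the other direction, the problem without release dates is NP-hard on
oriented trees, and a recent hardness result for balanced cuts implies that orders
of dimension four admit no PTAS unless $\mathrm P=\mathrm{NP}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

In the scheduling problem $1|r_j,\mathrm{prec}|\sum w_jC_j$, each job $j$ has a
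processing time $p_j$, a release date $r_j$, and a weight $w_j$. One machine
processes the jobs without interruption. The jobs are the vertices of an acyclic
\emph{precedence graph}, and a job may start only when it has been released and all
its predecessors are complete. The goal is to minimize $\sum_jw_jC_j$, where $C_j$
is the completion time of $j$. The approximability of this problem without release
dates is on the list of ten open problems of Schuurman and Woeginger~\cite{SW1999}.

For arbitrary precedence graphs there is a $2$-approximation without release
dates~\cite{HSSW1997,CM1999,MQW2003} and a $(2+\eps)$-approximation with
them~\cite{SY2018}. Bansal and Khot~\cite{BK2009} showed that the factor $2$ is
optimal under a variant of the Unique Games Conjecture. This raises the question of
which precedence structures allow a better ratio.

Without release dates, the problem is solvable exactly for series-parallel
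orders~\cite{Lawler1978} and, more generally, for orders of dimension
two~\cite{CS2005,AM2009}. Woeginger~\cite{Woeginger2003} obtained a ratio of about
$1.618$ for interval orders and convex bipartite orders. Amb\"uhl et
al.~\cite{AMMS2011} lowered these ratios to $3/2$ and $4/3$, and obtained $2-2/d$
for orders given with a realizer of size $d\ge2$. Sitters~\cite{Sitters2021} then
found a polynomial-time approximation scheme (PTAS) for interval orders, which also
allows release dates. Its polynomial exponent grows with $1/\eps$. These results do
not cover planar precedence graphs, whose orders have unbounded
dimension~\cite{Kelly1981}. We give one scheme for planar graphs, for every other
proper minor-closed class, and for the three classes of orders above.

\begin{theorem}\label{thm:main}
The problem $1|r_j,\mathrm{prec}|\sum w_jC_j$ has a deterministic EPTAS in each of
the following cases:
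\begin{enumerate}[label=\textup{(\alph*)},itemsep=1pt]
\item the underlying undirected precedence graph has no $K_h$ minor,
\item the precedence order is an interval order,
\item the precedence order has dimension at most two,
\item the precedence order is convex bipartite.
\end{enumerate}
For $0<\eps\le1$ and input length $\cB$, a schedule of cost at most $(1+\eps)\OPT$
is found in time $f(\eps)\cB^{O(1)}$. One can take
$f(\eps)=\exp\bigl((h/\eps)^{O(1)}\bigr)$ if all release dates are zero, and
$f(\eps)=\exp\bigl(h^{O(1)}2^{O(1/\eps)}\bigr)$ in general. In cases
\textup{(b)--(d)}, read $h=2$ in these bounds.
\end{theorem}

The exponent of $\cB$ is an absolute constant. It depends on neither $\eps$ nor $h$.

With release dates the problem is strongly NP-hard even when there are no precedence
constraints~\cite{LRB1977}. Hence none of the four cases has a fully polynomial-time
scheme unless $\mathrm P=\mathrm{NP}$. The only minor-closed class not covered
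by~(a) is the class of all graphs, which has no PTAS unless NP has randomized
subexponential algorithms~\cite{AMS2007}. Section~\ref{sec:hard} adds two lower
bounds that use no release dates: NP-hardness for oriented trees, and hardness of
approximation for orders of dimension four. We leave open whether orders of
dimension three admit a PTAS.

\subsection{Proof overview: three transformations}

The proof replaces schedules by simpler objects in three steps. What remains is a
constant number of linear programs whose solutions are easy to round.

\paragraph{1. Split the jobs into phases.}
Jobs that belong to very different time scales can be scheduled separately. Within
one phase it is enough to achieve a small additive error, relative to the total
weight times the time horizon. This step uses the decompositions of
Sidney~\cite{Sidney1975} and of Sitters and Yang~\cite{SY2018}.

\paragraph{2. Replace the order of a phase by block labels.}
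As in Sitters~\cite{Sitters2021}, we cut a phase into a constant number of blocks.
An assignment of jobs to blocks is an order-preserving labeling. We bound its cost
in terms of the total processing time and total weight of each block. These totals
are needed only on a coarse grid, a device that Skachkov and Dorn~\cite{SD2026} use
for block weights in their EPTAS for Euclidean minimum latency.

\paragraph{3. Separate the order by chains with few portals.}
We give each job a mass that combines its processing time and its weight. After
setting aside jobs of small total mass, we find a constant number of chains and
divide the other jobs into cells of small mass. Every precedence relation between
two cells passes through one of the chains. By postponing a small mass of jobs, we
make the labels on the chains depend only on the values at a constant number of
portals. Once these values are fixed, the cells can be labeled independently.

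\medskip

The three steps occupy Sections~\ref{sec:phases}--\ref{sec:chains}.
Section~\ref{sec:lp} solves one phase, and Section~\ref{sec:complete} proves
Theorem~\ref{thm:main}.

\section{Model and list schedules}\label{sec:model}

Let $J$ be the set of $n$ jobs and $G$ the precedence graph. The numbers
$p_j,r_j,w_j$ are nonnegative integers written in binary. Write $i\preceq j$ if $G$
has a directed path from $i$ to $j$. A single vertex counts as a directed path.
Subsets of $J$ always carry the order induced by $\preceq$. We put
$[K]=\{1,\ldots,K\}$ and $p(S)=\sum_{j\in S}p_j$, and use the same notation for
other functions on jobs.

A \emph{sequence} for $S\subseteq J$ is a linear extension $\pi$ of $S$. Its
\emph{list schedule} processes the jobs in this order, each as early as possible.
Thus
\begin{equation}\label{eq:list}
 C_{\pi_j}=\max_{i\le j}\Bigl(r_{\pi_i}+\sum_{l=i}^jp_{\pi_l}\Bigr),
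 \qquad F(\pi)=\sum_{j\in S}w_jC_j .
\end{equation}
Moving jobs earlier never increases the cost, so it suffices to consider list
schedules. Let $\OPT(S)$ be the least value of $F(\pi)$, and let $\OPT=\OPT(J)$.
Restricting an optimal schedule to pairwise disjoint sets $S_1,S_2,\ldots$ gives
\begin{equation}\label{eq:restrict}
 \sum_i\OPT(S_i)\le\OPT .
\end{equation}

If $p_i=r_i=0$ for all $i\preceq j$, then $j$ can be completed at time zero. Let
$J'$ be the set of all other jobs. Then $\OPT(J')=\OPT$, and every job of $J'$ has
completion time at least one in every schedule. If $w(J')=0$, there is nothing to
optimize. We therefore assume $\OPT\ge1$.

For $T>0$, a set $S$ is \emph{$T$-bounded} if $p(S)\le T$ and $r_j\le T$ for all
$j\in S$. By~\eqref{eq:list}, each of its list schedules ends by time $2T$. For a
positive integer $A$, a sequence $\pi$ for such a set is \emph{$A$-accurate} if
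\begin{equation}\label{eq:accurate}
 F(\pi)\le\OPT(S)+\frac{w(S)\,T}{A}.
\end{equation}
A \emph{local solver} receives $S$, $T$, and $A$ and returns an $A$-accurate
sequence. The solver that we construct also accepts rational data.

\section{Transformation 1: phases}\label{sec:phases}

Fix $0<\eps\le1$. The first lemma is the decomposition of Sitters and Yang. We carry
out its averaging over finitely many dyadic partitions, as
in~\cite[Section~3]{SD2026}.

\begin{lemma}[{Adapted from Sitters and Yang~\cite{SY2018}}]\label{lem:phases}
Let $M=\lceil20/\eps\rceil$. A schedule of cost at most $(1+\eps)\OPT$ can be found
with at most $Mn$ calls to a local solver with $A=2^M$, and additional time
polynomial in $\cB$ and $M$.
\end{lemma}
\begin{proof}
On the jobs of $J'$, minimize $\sum_jw_jc_j$ subject to
\begin{gather*}
 c_j\ge\max\{1,r_j\},\qquad c_j\ge p_j+\sum_{i\ne j}p_iy_{ij},\qquad
 c_i\le c_j\quad(i\preceq j),\\
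 y_{ij}+y_{ji}=1,\qquad y_{ij}\ge0\quad(i\ne j).
\end{gather*}
An optimal schedule gives a feasible point, with $y_{ij}=1$ when $i$ comes before
$j$. So the optimal value is at most $\OPT$. Fix an optimal solution. For
$U=\{j:c_j\le t\}$ we have
\[
 t\,p(U)\ge\sum_{j\in U}p_jc_j
 \ge\sum_{j\in U}p_j^2+\sum_{\substack{\{i,j\}\subseteq U\\ i\ne j}}p_ip_j
 \ge\frac{p(U)^2}{2}.
\]
The numbers $D_j=2c_j$ are therefore nondecreasing along $\preceq$ and satisfy
\begin{equation}\label{eq:estimates}
 r_j\le D_j,\qquad p(\{j:D_j\le t\})\le t\quad(t\ge0),\qquad
 \sum_jw_jD_j\le2\OPT .
\end{equation}

For $\sigma\in\{0,\ldots,M-1\}$, let $t_\sigma(j)$ be the largest number of the form
$2^{\sigma+iM}$, $i\in\mathbb Z$, that is at most $D_j$. The jobs with
$t_\sigma(j)=t$ form a \emph{phase} $S_t$. They have $D_j<At$, so $S_t$ is
$At$-bounded by~\eqref{eq:estimates}. For each nonempty phase, the local solver
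gives a list schedule of cost at most $\OPT(S_t)+t\,w(S_t)$.

Delay this schedule by $4t$. It then ends by $4t+2At\le4At$, since $A\ge2$. The next
phase starts at time $4At$ or later, so the phases do not overlap. Precedence
relations between phases hold because $D_j$ is nondecreasing along $\preceq$.
By~\eqref{eq:restrict}, the combined schedule costs at most
\[
 \OPT+5\sum_jw_jt_\sigma(j).
\]
For a fixed job, the $M$ numbers $t_\sigma(j)$ are distinct powers of two that do
not exceed $D_j$. Their sum is at most $2D_j$. The average of the displayed bound
over $\sigma$ is thus at most $(1+20/M)\OPT$. We try every $\sigma$ and keep the
cheapest schedule.
\end{proof}

Without release dates, a much smaller value of $A$ suffices. An \emph{initial set}
is a set closed under taking predecessors. Suppose that all processing times and
weights are positive. Repeatedly remove a nonempty initial set $S$ of the remaining
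jobs that maximizes $w(S)/p(S)$. Sidney~\cite{Sidney1975} proved that some optimal
schedule processes the resulting sets $S_1,S_2,\ldots$ one after another. These sets
can be computed in polynomial time~\cite{Lawler1978}. The lower bound on
$\OPT(S_i)$ in the next proof is from~\cite{CM1999,MQW2003}.

\begin{lemma}\label{lem:sidney}
If all release dates are zero, a schedule of cost at most $(1+\eps)\OPT$ can be
found with at most $n$ calls to a local solver with $A=\lceil6/\eps\rceil$, and
polynomial additional time.
\end{lemma}
\begin{proof}
Add $\kappa=\eps/\bigl(3n(p(J)+w(J)+n)\bigr)$ to every processing time and every
weight. No sequence becomes cheaper, and the cost of each grows by at most
\[
 n\kappa\,w(J)+n\kappa\,p(J)+n^2\kappa^2\le\eps/3\le(\eps/3)\OPT .
\]
Compute Sidney's sets for the new data. Consider one such set $S$, scheduled alone.
The jobs completed by time $t$ form an initial subset of $S$ of processing time at
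most $t$, so their weight is at most $t\,w(S)/p(S)$. The cost is the integral of the
unfinished weight. Hence
\[
 \OPT(S)\ge\int_0^{p(S)}w(S)\Bigl(1-\frac{t}{p(S)}\Bigr)dt=\frac{w(S)p(S)}2 .
\]
With $T=p(S)$, an $A$-accurate sequence thus costs at most $(1+\eps/3)\OPT(S)$.
Concatenate these sequences. Each set is delayed by the same amount as in Sidney's
optimal schedule, so the ratio for the new data is at most $1+\eps/3$. For the
original data it is at most $(1+\eps/3)^2\le1+\eps$.
\end{proof}

\section{Transformation 2: block labels}\label{sec:blocks}

Fix a $T$-bounded set $S$ and a positive integer $N$. We may assume that
$W=w(S)>0$, since otherwise every sequence is optimal. For $j\in S$ define the
masses
\[
 \mu_p(j)=\frac{p_j}{2T},\qquad \mu_w(j)=\frac{w_j}{2W},\qquad
 \mu(j)=\mu_p(j)+\mu_w(j).
\]
All elements outside $S$ have mass zero. The total mass $\mu(S)$ is at most one.

A \emph{labeling} of a partially ordered set is a map $x$ into $[K]$ such that
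$u\preceq v$ implies $x(u)\le x(v)$. The \emph{profile} of a labeling of $S$, or of
a larger ordered set, is the vector
\[
 \prof(x)=\bigl(\mu_p(\{x\ge k\}),\ \mu_w(\{x\ge k\})\bigr)_{k\in[K]}
 \in[0,1]^{2K}.
\]
Sort $S$ by label and break ties by a fixed linear extension. The result is a
sequence for $S$, which we call $\pi_x$.

Put $\Delta=T/N$. A \emph{release pattern} consists of a number $K\le4N+1$ and
values $\rho_1\le\cdots\le\rho_K$ from $\{\Delta,2\Delta,\ldots,(2N+1)\Delta\}$ with
$\rho_K\ge\max_{j\in S}r_j$. A labeling \emph{obeys} the pattern if
$r_j\le\rho_{x(j)}$ for all $j\in S$.

\begin{lemma}\label{lem:blocks}
There are a release pattern and a labeling $x^*$ of $S$ obeying it with the
following property. If a labeling $x$ obeys the pattern and
$\|\prof(x)-\prof(x^*)\|_\infty\le\delta$, then
\[
 F(\pi_x)\le\OPT(S)+(2/N+8\delta)WT .
\]
\end{lemma}
\begin{proof}
Let $C_j^*\le2T$ be the completion times in an optimal list schedule for $S$. Give
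job $j$ the pair
\[
 \bigl(\lfloor(C_j^*-p_j)/\Delta\rfloor,\ \lfloor C_j^*/\Delta\rfloor\bigr).
\]
Both entries lie in $\{0,\ldots,2N\}$ and are nondecreasing along the schedule. So
jobs with equal pairs are consecutive, and they form $K\le4N+1$ \emph{blocks}.
Number the blocks in order and let $x^*(j)$ be the block of $j$. If $\alpha_k$ is
the first entry of the pair of block $k$, set $\rho_k=(\alpha_k+1)\Delta$. Every job
of block $k$ starts in $[\rho_k-\Delta,\rho_k)$. In particular, this is a release
pattern and $x^*$ obeys it.

Let $e_k$ be the time at which block $k$ ends, and let $e_0=0$. The second entry of
the pair shows that $e_{x^*(j)}\le C_j^*+\Delta$. For $a\le k$, blocks $a,\ldots,k$
are processed between the times $\rho_a-\Delta$ and $e_k$. Therefore
\begin{equation}\label{eq:load}
 \rho_a+p(\{j\in S:a\le x^*(j)\le k\})\le e_k+\Delta .
\end{equation}

Now let $C_j$ be the completion times of $\pi_x$, and take a job $j$ with $x(j)=k$.
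Let $a\le k$ be the label of the job that attains the maximum in~\eqref{eq:list}.
Since $x$ obeys the pattern,
\[
 C_j\le\rho_a+p(\{i\in S:a\le x(i)\le k\})\le e_k+\Delta+4\delta T .
\]
The last step uses~\eqref{eq:load} and at most two coordinates of the profile, each
of which contributes an error of at most $2\delta T$. The weight coordinates give
\begin{align*}
 \sum_{j\in S}w_je_{x(j)}
 &=\sum_{k=1}^K(e_k-e_{k-1})\,w(\{j\in S:x(j)\ge k\})\\
 &\le\sum_{j\in S}w_je_{x^*(j)}+2\delta We_K
 \le\OPT(S)+W\Delta+4\delta WT .
\end{align*}
Together these bounds yield $F(\pi_x)\le\OPT(S)+2W\Delta+8\delta WT$.
\end{proof}

\section{Transformation 3: chains and portals}\label{sec:chains}

Let $\mu$ be any nonnegative mass function on $J$ with $\mu(J)\le1$, and let $g\ge2$
be an integer. We may add auxiliary elements of mass zero, obtaining a finite
partially ordered set $V\supseteq J$ that induces the given order on $J$. A
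\emph{$(q,g)$-separation} is such a set together with a partition
\[
 V=Z\cup X\cup V_1\cup\cdots\cup V_m
\]
that has the following properties. The sets $V_a$ are called \emph{cells}.
\begin{enumerate}[label=(S\arabic*),itemsep=1pt]
\item $Z$ is given as a union of at most $q$ chains.
\item $\mu(X)\le1/g$, and $\mu(V_a)\le1/g$ for every cell.
\item If $u\preceq v$ lie in different cells, then $u\preceq z\preceq v$ for some
      $z\in Z$.
\end{enumerate}
The chains may be long and may carry most of the mass. It is their number that must
be independent of $n$. This is the only place where the algorithm uses the structure
of the precedence constraints.

\subsection{Minor-free graphs}

Thorup~\cite{Thorup2004} separates planar digraphs by directed paths after dividing
them into reachability layers. His reachability oracle has recently been extended to
minor-free digraphs through polylogarithmic path decompositions~\cite{SPD2026}. We
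need a constant number of paths, but we may ignore a small mass. To exploit this, we
combine reachability layers with the method of Alon, Seymour, and
Thomas~\cite{AST1990} and Plotkin, Rao, and Smith~\cite{PRS1994}, which finds a
separator by trying to build a clique minor.

Here $h\ge2$. Neighbors, components, and connectivity refer to the underlying
undirected graph.

\begin{lemma}\label{lem:halve}
Suppose that $G$ has no $K_h$ minor. Let $\nu$ be a mass function with $\nu(J)=1$,
and let $1/\eta\ge4$ be an integer. In polynomial time we can find a union $Z$ of at
most $6h^2/\eta^2$ directed paths, a set $X$ with $\nu(X)\le2h\eta$, and a partition
of $J\setminus(Z\cup X)$ into parts of mass at most $1/2$, such that every directed
path of $G$ with ends in different parts meets $Z$.
\end{lemma}
\begin{proof}
Call a set \emph{heavy} if its mass exceeds $1/2$. If $G$ has no heavy component,
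take its components as the parts. Otherwise let $U_1$ be the heavy component. In
round $t$ we remove a nonempty set $B_t\subseteq U_t$. If $G[U_t\setminus B_t]$ has
a heavy component, it becomes $U_{t+1}$. If not, we stop. With $B_t$ we define sets
$Z_t$ and $X_t$ such that
\begin{equation}\label{eq:guard}
 \text{every directed path of $G[U_t]$ that meets $B_t\setminus Z_t$ is contained
 in $X_t$.}
\end{equation}

\smallskip\noindent\emph{Layers.}
Form an auxiliary graph on $U_t$ by joining two vertices whenever they lie on a
common directed path of $G[U_t]$. This graph is connected. Choose a root $o$, and
let $L_0=\{o\},L_1,\ldots$ be its breadth-first layers. The vertices of a directed
path are pairwise adjacent in the auxiliary graph. Hence
\begin{equation}\label{eq:two}
 \text{every directed path of $G[U_t]$ lies within two consecutive layers.}
\end{equation}
Write $L_{<i}$ for the union of the layers with index less than $i$, and define
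$L_{\le i}$, $L_{\ge i}$, $L_{>i}$ likewise. Let $a$ be the least index with
$\nu(L_{\le a})>\eta$, and let $b$ be the greatest index with $\nu(L_{\ge b})>\eta$.
Then $\nu(L_{<a}\cup L_{>b})\le2\eta\le1/2$. Since $U_t$ is heavy, $a\le b$. Put
$\ell=1/\eta^2$. The round is \emph{wide} if $b-a\ge3\ell$ and \emph{narrow}
otherwise.

\smallskip\noindent\emph{A wide round.}
Divide $L_a,\ldots,L_{a+3\ell-1}$ into $\ell$ triples of consecutive layers. One
triple $L_{i-1},L_i,L_{i+1}$ has mass at most $\eta^2$. Set
\[
 B_t=L_i,\qquad Z_t=\varnothing,\qquad X_t=L_{i-1}\cup L_i\cup L_{i+1}.
\]
Property~\eqref{eq:guard} follows from~\eqref{eq:two}. Every component of
$G[U_t\setminus B_t]$ lies in $L_{<i}$ or in $L_{>i}$. As $a<i<b$, it misses
$L_{\ge b}$ or $L_{\le a}$, so its mass is less than $\nu(U_t)-\eta$. There are
consequently at most $1/\eta$ wide rounds.

\smallskip\noindent\emph{A narrow round.}
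In any round $t$, call an earlier narrow round $s$ \emph{active} if $B_s$ has a
neighbor in $U_t$. For each active round $s$, choose one such neighbor and a shortest
path $o=v_0,v_1,\ldots$ to it in the auxiliary graph. For each edge $v_{k-1}v_k$ of
this path, choose a directed path of $G[U_t]$ whose ends are $v_{k-1}$ and $v_k$, in
either order. Call it a \emph{link of index $k$}. By~\eqref{eq:two}, it lies in
$L_{k-1}\cup L_k$.

Let $B_t$ consist of $o$ and the vertices of all links. Let $Z_t$ consist of $o$ and
the vertices of the links with $a-1\le k\le b+2$. Let $X_t=L_{<a}\cup L_{>b}$. A link
through a vertex of $L_i$ has index $i$ or $i+1$. So every vertex of
$B_t\setminus Z_t$ lies in $L_{\le a-2}$ or in $L_{\ge b+2}$, and~\eqref{eq:two}
gives~\eqref{eq:guard}.

The set $B_t$ is connected and contains a neighbor of $B_s$ for every active round
$s$. Now consider any round $t$ and two rounds $s<s'$ that are active in it. Since
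$U_t\subseteq U_{s'}$, round $s$ was active in round $s'$, so $B_s$ and $B_{s'}$ are
adjacent. The sets $B_s$ of the active rounds, together with $U_t$, are thus
disjoint, connected, and pairwise adjacent. As $G$ has no $K_h$ minor, at most $h-2$
rounds are active at any time. In a narrow round, each active round contributes at
most $b-a+4\le6\ell$ links to $Z_t$. Hence $Z_t$ is a union of at most $6h\ell$
directed paths.

\smallskip\noindent\emph{The output.}
Let $e\le n$ be the last round. \emph{Retain} round $e$, the rounds active in round
$e$, and all wide rounds. At most $h-1$ retained rounds are narrow. Let $Z$ and $X$
be the unions of the sets $Z_t$ and $X_t$ over the retained rounds. Then $Z$ is a
union of at most $6h^2\ell$ directed paths, and
\[
 \nu(X)\le\eta^2/\eta+2(h-1)\eta\le2h\eta .
\]
Take the set $J\setminus U_e$ and the components of $G[U_e\setminus B_e]$, and delete
$Z\cup X$ from each. These are the parts, and none of them is heavy. They cover
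$J\setminus(Z\cup X)$, because~\eqref{eq:guard} for one-vertex paths gives
$B_e\subseteq Z\cup X$.

Consider a directed path with ends in different parts. One end $u\notin X$ lies in a
component $U_{e+1}$ of $G[U_e\setminus B_e]$, and the other end lies outside
$U_{e+1}$. Follow the path from $u$, forward or backward, to the first vertex
$z\notin U_{e+1}$. This vertex has a neighbor in $U_{e+1}$, so $z\in U_1$. Let
$t\le e$ be the greatest index with $z\in U_t$. The set $U_{t+1}$ is a component of
$G[U_t\setminus B_t]$ that contains a neighbor of $z$ but not $z$ itself. Therefore
$z\in B_t$.

Round $t$ is retained. Indeed, if it is narrow and $t<e$, the neighbor of $z$ in
$U_e$ makes it active in round $e$. The subpath between $u$ and $z$ lies in $U_t$,
and it is not contained in $X_t$ because $u\notin X$. By~\eqref{eq:guard},
$z\in Z_t\subseteq Z$.
\end{proof}

\begin{theorem}\label{thm:separation}
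If $G$ has no $K_h$ minor, then for every $\mu$ and $g$ a $(24h^4g^6,g)$-separation
with $V=J$ can be computed in time polynomial in $g$ and the encoding length of $G$
and $\mu$.
\end{theorem}
\begin{proof}
Put $\eta=1/(2hg^2)$. Start with $Z=X=\varnothing$ and the single cell $J$, and
perform $g$ stages. In a stage, treat each cell $U$ with $\mu(U)>1/g$ as follows.
Apply Lemma~\ref{lem:halve} to the whole graph $G$, with $\nu=\mu/\mu(U)$ on $U$ and
$\nu=0$ elsewhere. Let $Z_U$ and $X_U$ be the sets returned. Add $Z_U$ to $Z$, add
$X_U\cap U$ to $X$, and replace $U$ by its intersections with the parts. At the end
of the stage, delete $Z$ from $X$ and from every cell.

Every directed path with ends in different cells meets $Z$, by the call that first
separated these ends. This gives (S3). After stage $i$, each cell has mass at most
$\max\{1/g,2^{-i}\}$. A stage adds at most $2h\eta\sum_U\mu(U)\le1/g^2$ to the mass
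of $X$. This gives (S2). There are at most $g$ calls per stage, and each adds at most
$24h^4g^4$ directed paths to $Z$. A directed path is a chain, so (S1) follows.
\end{proof}

\subsection{Three classes of orders}

The next three classes contain graphs with arbitrarily large clique minors. For them
we use auxiliary elements. We assume that each order comes with the representation
described below, which the standard recognition algorithms find in polynomial time.

\begin{lemma}\label{lem:orders}
For interval orders, orders of dimension at most two, and convex bipartite orders, a
$(3g,g)$-separation with $X=\varnothing$ can be computed in time polynomial in $g$
and the encoding length of the order and $\mu$.
\end{lemma}
\begin{proof}
Fewer than $g$ jobs have mass above $1/g$. To \emph{isolate} a job, make it a
one-element chain of $Z$ if its mass exceeds $1/g$, and a one-element cell otherwise.

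We also use the following marking rule for a list of positions of total mass at most
one. Scan the list, and mark a position when the mass seen since the previous mark,
including this position, exceeds $1/g$. Fewer than $g$ positions are marked. Each
maximal run of unmarked positions has mass at most $1/g$.

\smallskip\noindent\emph{Interval orders.}
Each job has an interval $[a_j,b_j]$ with integer ends, and $u\prec v$ exactly when
$b_u<a_v$. For each distinct right end $b$, add the one-point interval
$\{b+\frac12\}$, ordered by the same rule. The new elements form one chain. If
$u\prec v$, the element $\{b_u+\frac12\}$ lies between them. Isolate every job.

\smallskip\noindent\emph{Dimension two.}
The jobs are points $(a_j,b_j)\in[n]^2$ with distinct first coordinates, ordered
coordinatewise. Apply the marking rule to the first coordinates. For each marked
value $c$, add the missing points of $\{c\}\times[n]$ and put this chain into $Z$.
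The jobs of each unmarked run form a cell. If $u\prec v$ lie in different cells, then
$a_u<c<a_v$ for some marked $c$, and $(c,b_u)$ lies between $u$ and $v$.

\smallskip\noindent\emph{Convex bipartite orders.}
There are lower jobs $1,\ldots,s$ and upper jobs. The predecessors of an upper job
$v$ form a nonempty interval $I_v\subseteq[s]$, and there are no other relations. To
the mass of each position in $[s]$, add the masses of the upper jobs whose intervals
start there. Then apply the marking rule.

For each marked $c$, create two chains of new elements, each ordered by inclusion.
One consists of the intervals $[i,c]$ with $i\le c$, and the other of the intervals
$[c,i]$ with $i\ge c$. Elements of different chains are incomparable. Place a new
interval above the lower jobs that it contains, and below the upper jobs $v$ for
which $I_v$ contains it. This creates no new relation between jobs. Put both chains
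into $Z$, and add the lower job $c$ to the bottom of one of them.

Isolate each upper job whose interval contains a marked position. Each unmarked run
forms a cell together with the upper jobs whose intervals lie in it. If $i\prec v$
lie in different cells, then $I_v$ contains a marked position $c$. The new interval
with ends $i$ and $c$ lies between $i$ and $v$. In total we use at most $3g$ chains.
\end{proof}

\subsection{Portals on the chains}

Fix a $(q,g)$-separation and positive integers $K$ and $N$. A subset of a chain is a
chain, so we may take the chains of $Z$ to be disjoint. A labeling changes value at
most $K-1$ times along each chain. Guessing the exact positions of these changes
would put $qK$ into the exponent of the running time. We round the positions instead.

Let $\Up(z)=\{v\in V:z\preceq v\}$ and put $s=qKN$. The mass $\mu(\Up(z))$ is
nonincreasing along a chain. Divide each chain into at most $s+1$ \emph{segments}
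according to the value of $\lfloor s\,\mu(\Up(z))\rfloor$. The greatest element of a
segment is its \emph{portal}. For $z\in Z$, let $\port(z)\succeq z$ be the portal of
its segment. There are at most $q(s+1)$ portals.

A \emph{portal assignment} is any map $\varphi$ from the portals to $[K]$. It defines
a labeling of $V$ by
\[
 y_\varphi(v)=\max\{\varphi(\port(z)):z\in Z,\ z\preceq v\}.
\]
Here and below, the maximum of an empty set of labels is $1$.

\begin{lemma}\label{lem:portals}
For every labeling $x$ of $V$ there are a portal assignment $\varphi$ and a labeling
$x'\ge x$ such that $x'=y_\varphi$ on $Z$ and
$\|\prof(x')-\prof(x)\|_\infty\le1/N$.
\end{lemma}
\begin{proof}
Let $\varphi$ be the restriction of $x$ to the portals, and put
$x'=\max\{x,y_\varphi\}$. The pointwise maximum of two labelings is a labeling. For
$z\in Z$ we have $y_\varphi(z)\ge x(\port(z))\ge x(z)$, so $x'=y_\varphi$ on $Z$.

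Suppose that $x'(v)\ne x(v)$. Then some $z\in Z$ with $z\preceq v$ satisfies
\[
 x(z)\le x(v)<x(\port(z)).
\]
Thus $x$ is not constant on the segment of $z$, and $\port(z)\not\preceq v$. If $z_0$
is the least element of this segment, then $v\in\Up(z_0)\setminus\Up(\port(z))$. We
have $\Up(\port(z))\subseteq\Up(z_0)$, so this difference has mass less than $1/s$ by
the definition of the segments.

On each chain, $x$ is nonconstant on at most $K-1$ segments. The elements whose
labels change therefore have total mass at most $qK/s=1/N$. This bounds the change in
every coordinate of the profile.
\end{proof}

\section{Computing the restricted labelings}\label{sec:lp}

Return to the $T$-bounded set $S$ and the masses of Section~\ref{sec:blocks}. Put
$g=5N^3$ and fix a $(q,g)$-separation for $\mu$. Every release pattern has $K\le5N$,
so
\begin{equation}\label{eq:g}
 K/g\le1/N^2 .
\end{equation}

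\subsection{Enumeration and the linear program}

Enumerate a release pattern $\rho_1,\ldots,\rho_K$, a portal assignment $\varphi$,
and a target vector $\tau\in\{0,1/N,\ldots,1\}^{2K}$. For $v\in V$, let $\lambda(v)$
be the least $k\in[K]$ such that $r_j\le\rho_k$ for all $j\in S$ with $j\preceq v$.
Then $\lambda$ is a labeling. A labeling $x$ of $V$ obeys the pattern exactly when
$x\ge\lambda$.

For $v\in V$ and $k\in[K]$, a variable $\xi_{v,k}\in[0,1]$ stands for the statement
$x(v)\ge k$. For $U\subseteq V$ put
\[
 \prof_U(\xi)=\Bigl(\sum_{v\in U}\mu_p(v)\xi_{v,k},\
 \sum_{v\in U}\mu_w(v)\xi_{v,k}\Bigr)_{k\in[K]} .
\]
We identify a labeling with its zero--one vector $\xi$, so that
$\prof_V(x)=\prof(x)$. The constraints are
\begin{equation}\label{eq:lp}
\begin{aligned}
 \xi_{v,k}&\ge\xi_{v,k+1} &&(v\in V,\ k<K),\\
 \xi_{u,k}&\le\xi_{v,k} &&(u\preceq v,\ k\in[K]),\\
 \xi_{v,\lambda(v)}&=1 &&(v\in V),\\
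 \xi_{z,k}&=\mathbf 1[y_\varphi(z)\ge k] &&(z\in Z,\ k\in[K]),\\
 \tau&\le\prof_V(\xi)\le\tau+1/N &&\text{(in every coordinate).}
\end{aligned}
\end{equation}

\subsection{Rounding one cell at a time}

A feasible point is an average of labelings that agree on $Z$. Property (S3) lets us
use a different one in each cell. We choose them by the method of conditional
expectations~\cite{Raghavan1988}, applied to the squared error.

\begin{lemma}\label{lem:round}
From a solution $\xi$ of~\eqref{eq:lp} we can compute, in polynomial time, a labeling
$x\ge\lambda$ of $V$ with $\|\prof(x)-\prof_V(\xi)\|_\infty\le2/N$.
\end{lemma}
\begin{proof}
For $0<\theta\le1$, put $x_\theta(v)=\max\{k:\xi_{v,k}\ge\theta\}$. By~\eqref{eq:lp},
this is a labeling, it is at least $\lambda$, and it equals $y_\varphi$ on $Z$. For
uniformly random $\theta$, the probability that $x_\theta(v)\ge k$ is $\xi_{v,k}$.
The error vector of a cell,
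\[
 E_a(\theta)=\prof_{V_a}(x_\theta)-\prof_{V_a}(\xi),
\]
therefore has mean zero. It also satisfies
\[
 \|E_a(\theta)\|_2^2\le K\bigl(\mu_p(V_a)^2+\mu_w(V_a)^2\bigr)\le K\mu(V_a)^2 .
\]
For $a=1,\ldots,m$, choose $\theta_a$ so that $E_a(\theta_a)$ has nonpositive inner
product with $\sum_{b<a}E_b(\theta_b)$. Such a value exists because the mean is zero.
It suffices to test the positive coordinates of $\xi$, since they produce all the
labelings $x_\theta$. By (S2) and~\eqref{eq:g},
\begin{equation}\label{eq:error}
 \Bigl\|\sum_aE_a(\theta_a)\Bigr\|_2^2\le K\sum_a\mu(V_a)^2\le\frac Kg\le\frac1{N^2}.
\end{equation}

Define $\bar x$ on $V\setminus X$ by $\bar x=y_\varphi$ on $Z$ and
$\bar x=x_{\theta_a}$ on $V_a$. Let $u\preceq v$ be elements of $V\setminus X$. If
they do not lie in two different cells, their labels agree with those of a single
$x_\theta$, so $\bar x(u)\le\bar x(v)$. Otherwise (S3) gives $z\in Z$ with
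$u\preceq z\preceq v$, and the first case yields $\bar x(u)\le\bar x(z)\le\bar x(v)$.
Thus $\bar x$ is a labeling of $V\setminus X$, and $\bar x\ge\lambda$ there.

Finally, for every $v\in V$ put
\[
 x(v)=\max\bigl(\{\lambda(v)\}\cup\{\bar x(u):u\in V\setminus X,\ u\preceq v\}\bigr).
\]
This is a labeling, it is at least $\lambda$, and it extends $\bar x$. In each
coordinate of the profile, $Z$ contributes no error, the cells contribute at most
$1/N$ by~\eqref{eq:error}, and $X$ contributes at most $\mu(X)\le1/N$.
\end{proof}

\subsection{Returning to the phase}

For every enumerated choice for which~\eqref{eq:lp} is feasible, round a solution and
evaluate $F(\pi_x)$ by~\eqref{eq:list}. Output the cheapest sequence.

\begin{theorem}\label{thm:local}
Let $N=34A$. Given a $(q,5N^3)$-separation for $\mu$, this algorithm returns an
$A$-accurate sequence for $S$. Its running time is $\exp(O(q^2N^2\log N))$ times a
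fixed polynomial in the size of its input.
\end{theorem}
\begin{proof}
Take the release pattern and the labeling $x^*$ of Lemma~\ref{lem:blocks}. Extend
$x^*$ to $V$ by $x^*(v)=\max\{x^*(j):j\in S,\ j\preceq v\}$. The extension is a
labeling with the same profile. It obeys the pattern, so $x^*\ge\lambda$. Let
$\varphi$ and $x'$ be given by Lemma~\ref{lem:portals} for $x^*$. Obtain $\tau$ by
rounding each coordinate of $\prof(x')$ down to a multiple of $1/N$.

For these choices, $x'$ is a feasible point of~\eqref{eq:lp}. The solution $\xi$
found by the algorithm has its profile in the same box of side $1/N$. Its rounding
$x$ obeys the pattern, and
\[
 \|\prof(x)-\prof(x^*)\|_\infty\le\frac2N+\frac1N+\frac1N=\frac4N .
\]
Lemma~\ref{lem:blocks} now gives
$F(\pi_x)\le\OPT(S)+34WT/N$, which is~\eqref{eq:accurate}.

There are $\exp(O(N\log N))$ release patterns and target vectors. There are at most
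$K^{q(qKN+1)}$ portal assignments for each pattern, where $K\le5N$. Each choice
requires one linear program with $K|V|$ variables and one rounding.
\end{proof}

\section{The complete scheme}\label{sec:complete}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Use Lemma~\ref{lem:sidney} if all release dates are zero, and Lemma~\ref{lem:phases}
otherwise. To answer a call with parameters $S$, $T$, and $A$, put $N=34A$ and
$g=5N^3$, and define $\mu$ as in Section~\ref{sec:blocks}. Compute a
$(q,g)$-separation by Theorem~\ref{thm:separation} in case~(a), and by
Lemma~\ref{lem:orders} in cases (b)--(d). The separation is always computed for the
full order on $J$, with mass zero outside $S$. Relations that pass through jobs
outside the phase are therefore preserved. Theorem~\ref{thm:local} supplies an
$A$-accurate sequence, and the final schedule costs at most $(1+\eps)\OPT$.

In all cases $q=O(h^4N^{18})$. Each call thus takes $\exp((hA)^{O(1)})$ times a fixed
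polynomial in the size of its input. Without release dates there are at most $n$
calls, with $A=O(1/\eps)$. In general there are $O(n/\eps)$ calls, with
$A=2^{O(1/\eps)}$. No step uses randomness.

It remains to bound the sizes of the numbers. We may assume that $1/\eps$ is an
integer. A basic optimal solution of the program in Lemma~\ref{lem:phases} has length
polynomial in $\cB$. Hence the horizons $T$, the perturbation $\kappa$, and the
masses are rationals of length polynomial in $\cB$ and $1/\eps$. The set $V$ has
$O(gn)$ elements. Each program~\eqref{eq:lp} therefore has size polynomial in $\cB$
and $N$, and can be solved and rounded exactly within a polynomial number of bit
operations. This gives the stated bounds on $f(\eps)$.
\end{proof}

\section{Lower bounds without release dates}\label{sec:hard}

Both bounds use Lawler's reduction from linear arrangement~\cite{Lawler1978}. Let $H$
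be a graph with positive integer vertex lengths $p_v$ and edge costs $c_e$. Let $d_v$
be the total cost of the edges at $v$, and choose an integer $\Lambda$ with
$\Lambda p_v\ge d_v$ for all $v$. Create a job of processing time $p_v$ and weight
$\Lambda p_v-d_v$ for each vertex. For each edge $e$, create a job of processing time
zero and weight $2c_e$ that is preceded by the two ends of $e$.

Once the vertex jobs are ordered, it is optimal to complete each edge job at the same
time as its later end. Write $P=\sum_vp_v$. We have $2\max\{C_u,C_v\}=C_u+C_v+|C_u-C_v|$
and $\sum_vp_vC_v=(P^2+\sum_vp_v^2)/2$. The cost is therefore
\begin{equation}\label{eq:lawler}
 \frac\Lambda2\Bigl(P^2+\sum_vp_v^2\Bigr)+\sum_{uv\in E(H)}c_{uv}|C_u-C_v| .
\end{equation}
The first term does not depend on the order. We call the second term the
\emph{stretch}.

\begin{theorem}\label{thm:trees}
The problem $1|\mathrm{prec}|\sum w_jC_j$ is NP-hard when the underlying precedence
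graph is a tree.
\end{theorem}
\begin{proof}
Hall and Posner~\cite{HP1991} proved that it is NP-hard to minimize
$\sum_ic_i|C_i-d|$ on one machine, given positive integers $p_i,c_i$ and a due date
$d\ge\sum_ip_i$. They also showed that some optimal schedule has no idle time between
jobs and completes a job at time $d$. The problem is thus to order the jobs together
with a marker $o$ of length zero so as to minimize $\sum_ic_i|C_i-C_o|$.

Put $L=1+\sum_ic_i$. Let $H$ be the star with center $o$ of length $1$, leaves $i$ of
length $Lp_i$, and edge costs $c_i$. If an order has Hall--Posner cost $Y$, its
stretch lies in $[LY,LY+L)$. As $Y$ is an integer, an order
minimizing~\eqref{eq:lawler} also minimizes $Y$. The underlying precedence graph is a
subdivided star.
\end{proof}

For the second bound we use the following statement from a preprint of
Bonnet~\cite{Bonnet2026}, which builds on~\cite{OpenAI2026}. It combines his Lemmas~3
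and~4, the edge count in the proof of Lemma~4, and the leaf order of his Section~6.
Nothing else in this paper depends on it.

Let $\beta=40002$. For every positive integer $\Gamma$ there is a positive integer
$\Omega$ such that the following cases are NP-hard to distinguish for a loopless
multigraph with $k\ge2$ vertices and at most $\Omega k^2$ edges.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item In some vertex order, at most $\beta k^2$ edges leave each prefix.
\item At least $\Gamma|U|(k-|U|)$ edges leave each vertex set $U$.
\end{enumerate}

\begin{theorem}\label{thm:four}
Unless $\mathrm P=\mathrm{NP}$, the problem $1|\mathrm{prec}|\sum w_jC_j$ has no PTAS
for orders of dimension at most four, even when a realizer is given.
\end{theorem}
\begin{proof}
Take $\Gamma=48\beta$. Subdivide each edge of the multigraph once, obtaining a simple
bipartite graph $H$. Use unit edge costs and $\Lambda=1$. Give each subdivision
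vertex length $2$ and each original vertex $v$ length $d_v+\Omega k$. Then
$P\le5\Omega k^2$, so the first term $F_0$ of~\eqref{eq:lawler} is at most
$25\Omega^2k^4$.

In case~(i), insert each subdivision vertex between its two neighbors in the given
order. At most $\beta k^2$ edges of $H$ leave any prefix, so the stretch is at most
$\beta k^2P\le5\beta\Omega k^4$.

In case~(ii), consider any order. By the triangle inequality, the two halves of an
original edge $uv$ contribute at least $|C_u-C_v|$. The completion times of
consecutive original vertices differ by at least $\Omega k$. Hence the stretch is at
least
\[
 \Omega k\sum_{i=1}^{k-1}\Gamma i(k-i)
 =\Omega k\,\Gamma\,\frac{k^3-k}{6}\ge\frac{\Gamma\Omega k^4}{8}=6\beta\Omega k^4 .
\]
The optimum is thus at most $F_0+5\beta\Omega k^4$ in case~(i) and at least
$F_0+6\beta\Omega k^4$ in case~(ii). Both numbers are computable, and their ratio is
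at least the constant $1+\beta/(25\Omega+5\beta)$. A PTAS would distinguish the cases.

It remains to recall why the incidence order of a simple bipartite graph has dimension
at most four. List one side first. Then list the vertices of the other side, each
followed by its edges, once in a fixed order and once in the reverse order. Exchanging
the sides gives two more linear extensions. Two vertices on different sides change
places when the sides are exchanged. Two vertices on the same side change places when
that side is reversed, and so do a vertex of that side and an edge not incident with
it. Two distinct edges have different ends on some side, and change places when that
side is reversed. Every incomparable pair thus occurs in both orders.
\end{proof}

\section*{Use of AI tools}
The results and the text of this paper were produced by Claude, an AI model developed
by Anthropic. The proofs have not been checked by a human referee.

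\end{document}
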